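\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\hK}{\tfrac{1}{2}K}
\newcommand{\step}[1]{\medskip\noindent{\sl #1}}

\begin{document}

\title[Harmonic spinors that survive every deformation]
{Harmonic spinors that survive every deformation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

The index theorem bounds the number of independent harmonic spinors
on a closed spin manifold from below. For a generic Riemannian metric
the bound is attained, by work of Maier~\cite{mai} in low dimensions
and of Ammann--Dahl--Humbert~\cite{ADH} in general. K\"ahler metrics
behave differently. On a spin K\"ahler surface, Hitchin~\cite{hi}
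identified the harmonic spinors of one chirality with
$H^0(\hK)\oplus H^2(\hK)$, and those of the other with $H^1(\hK)$.
Their number exceeds the absolute value of the index $\chi(\hK)$
precisely when both chiralities occur, and one then speaks of
non--trivial harmonic spinors. A conjecture in \cite{hi}, as amended
in \cite{ko}, predicted a positive answer to the following question.

\medskip\noindent
{\bf Problem.} {\sl Can the non--trivial harmonic spinors of a simply
connected spin algebraic surface always be removed by deforming its
complex structure?}
\medskip

Kotschick~\cite{ko} showed that they cannot, by computing $H^i(\hK)$
for certain bidouble covers of $Q=\CP^1\times\CP^1$. The computation
is short. The difficulty is to control all deformations of these
covers, including large ones, and for this he quotes the work of
Catanese~\cite{ca,ca2} and Manetti~\cite{ma}. That work rests on
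Kodaira--Spencer calculations for smooth and singular covers, and on a
classification of the quotients of rational double points by
involutions. Compare also \cite[\S 2]{CW}.

This note proves Kotschick's theorem without those results. We keep
Catanese's covers, but choose them so that $K$ is a multiple of the
pull--back $H$ of $\OO(1,1)$. Then $H$ exists, and is nef, on every
deformation. For small deformations it is now enough to split a
quadratic form of rank two. In a limit, Riemann--Roch determines the
quotient by the covering group up to three possibilities, with no local
analysis of the action. Parity excludes one of them, and the harmonic
spinors themselves exclude another.

The plan of carrying the covering group to the limit and identifying
the quotient is Catanese's~\cite{ca2}. That group actions pass to
limits is well known \cite{ca2,FP}; we check it directly, using the
integrals of Narasimhan--Simha~\cite{NS}. The quadratic form is a
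standard tool for Gorenstein algebras, see \cite{CE,HJNY}.

We write line bundles additively. Apart from textbook surface theory
\cite{BHPV}, we use three standard facts about singular surfaces.
\begin{itemize}
\item[(a)] A minimal surface $X$ of general type is the minimal
resolution of its canonical model $W$, obtained by contracting the
curves with $K\cdot C=0$ to rational double points. A line bundle of
degree zero on these curves descends to a line bundle on $W$ with the
same cohomology, and $K_X$ descends to the ample bundle $\omega_W$
\cite{ar,BHPV}.
\item[(b)] A finite quotient of a surface with rational singularities
has rational singularities \cite[Proposition 5.13]{KM}.
\item[(c)] The reflexive sheaves of rank one on the quadric cone
$\mathbb P(1,1,2)$ are the sheaves $\OO(d)$, $d\in\Z$, and all of them
have $H^1=0$ \cite{do}.
\end{itemize}

\begin{thm}[Kotschick]
Given $k>0$, there is a simply connected spin algebraic surface $X$
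such that

(i) the numbers $h^i(\hK)$ are the same for all surfaces deformation
equivalent to $X$, and

(ii) $\sum_i h^i(\hK)\geq\vert\chi(\hK)\vert+k$.
\end{thm}

\begin{proof}
Choose any prime $\ell$ with $4\ell^2\geq k$, and put
$a=2\ell+2\geq 6$. Call a smooth simply connected projective surface
$X$ {\em admissible} if there is a morphism $\pi\colon X\to Q$ of
degree $4$ such that, with $H=\pi^*\OO(1,1)$,
$$
K=aH\qquad\text{and}\qquad\chi(\hK)=2(\ell+2)^2-2\ell^2 .
$$
Here $\hK=(\ell+1)H$, so $X$ is spin. Roots of $K$ are unique, because
$\operatorname{Pic}X$ has no torsion. We shall see that every
admissible surface has
\begin{equation}\label{spinors}
h^0(\hK)=h^2(\hK)=(\ell+2)^2,\qquad h^1(\hK)=2\ell^2 ,
\end{equation}
and hence $\sum_i h^i(\hK)-\vert\chi(\hK)\vert=4\ell^2$. It then
remains to show that admissible surfaces exist, and that admissibility
is open and closed in families.

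\step{Admissible surfaces are bidouble covers.}
Let $X$ be admissible. Then $K$ is nef and big, and $\pi$ factors
through a finite map $p\colon W\to Q$ from the canonical model. The
algebra $\A=p_*\OO_W$ is locally free of rank $4$, and
$H^i(X,jH)=H^i(Q,\A(j,j))$ by (a).

Put $N=\OO(-a-2,-a-2)$. Since $\omega_W=p^*\OO(a,a)$, duality for $p$
gives an isomorphism of $\A$--modules $\A\cong\mathcal{H}om(\A,N)$. If
$\lambda\colon\A\to N$ is the image of $1$, this says that the
symmetric form $(s,s')\mapsto\lambda(ss')$ on $\A$ is everywhere
non--degenerate. As $H^0(N)=0$, we have $\lambda(1)=0$. So
$\ker\lambda=1^\perp$ is a subbundle of rank $3$ on which the form has
radical $\OO\cdot 1$. Write $\ker\lambda=\OO\cdot 1\oplus\E$, where
$\E$ consists of the elements of trace zero. The form is
non--degenerate on $\E$, so each fibre of $\E$ contains exactly two
isotropic lines. These lines form an unramified double cover of $Q$,
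which must be trivial. Thus $\E=\OO(-A)\oplus\OO(-B)$ with isotropic
summands. If $z$ and $w$ are local generators of the summands, then
$\lambda(zw)$ generates $N$. Therefore $1,z,w,zw$ is a local basis of
$\A$, and
\begin{equation}\label{split}
\A=\OO\oplus\OO(-A)\oplus\OO(-B)\oplus\OO(-A-B),\qquad A+B=(a+2,a+2).
\end{equation}

Write $A=(\ell+2+u,\ell+2-v)$ and $B=(\ell+2-u,\ell+2+v)$. The
cohomology of $\hK$ is that of
\begin{equation}\label{half}
\begin{split}
\OO(\ell+1,\ell+1)&\oplus\OO(-u-1,v-1)\\
&\oplus\OO(u-1,-v-1)\oplus\OO(-\ell-3,-\ell-3).
\end{split}
\end{equation}
This has Euler characteristic $2(\ell+2)^2-2uv$, so $uv=\ell^2$.
Exchanging $A$ and $B$ if necessary, we take $u,v>0$. If $u=\ell^2$,
then $\OO(-B)=\OO(\ell^2-\ell-2,-\ell-3)$ has $H^1\neq 0$, whereas
$H^1(\A)=H^1(\OO_X)=0$. In the same way $v\neq\ell^2$. As $\ell$ is
prime, $u=v=\ell$, that is,
$$
A=(a,2),\qquad B=(2,a).
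$$
The K\"unneth formula, applied to \eqref{half} and \eqref{split}, now
gives \eqref{spinors} as well as
\begin{equation}\label{small}
h^1(H)=0,\qquad h^0(2H)=9 .
\end{equation}

The components of the multiplication map $\OO(-2A)\to\A$ in the last
two summands of \eqref{split} are sections of $2A-B=(2a-2,4-a)$ and
$A-B=(a-2,2-a)$, so they vanish. Hence $z^2=f+\alpha z$ with $f,\alpha$
functions on the base, and $2\alpha=\operatorname{tr}z=0$. The same
applies to $w$. So $W$ is given by equations
\begin{equation}\label{eqs}
z^2=f,\qquad w^2=g,\qquad f\in H^0(Q,2A),\quad g\in H^0(Q,2B).
\end{equation}
The group $G=(\Z/2)^2$ acts on $W$ by changing the signs of $z$ and
$w$, with quotient $Q$. The action lifts to $X$ and to
$H=\pi^*\OO(1,1)$, and
\begin{equation}\label{inv}
\dim H^0(X,jH)^G=h^0(Q,\OO(j,j))=(j+1)^2\qquad (j\geq 0).
\end{equation}

\step{Admissible surfaces exist.}
Define $X$ by \eqref{eqs}, choosing $f$ and $g$ with smooth zero curves
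that meet transversally. Then $X$ is smooth,
$K=\pi^*(K_Q+A+B)=aH$, and $\pi_*\OO_X$ is given by \eqref{split}, so
that $\chi(\hK)$ has the required value.

Simple connectivity of such covers goes back to
\cite[Proposition 2.7]{ca}; here is a proof. We reach $X$ from $Q$ by
two double covers $S'\to S$, each branched along a smooth ample curve,
so it suffices to show that $\pi_1(S)=1$ implies $\pi_1(S')=1$. The
ramification curve is ample on $S'$. By the Lefschetz theorem its
preimage $\tilde C$ in the universal cover $\tilde S$ of $S'$ is
connected. Hence the covering involution lifts to an involution
$\sigma$ of $\tilde S$ that fixes $\tilde C$ pointwise. The commutator
of $\sigma$ with a deck transformation is a deck transformation fixing
$\tilde C$ pointwise, so it is trivial. Thus $\pi_1(S')$ acts on
$\tilde S/\sigma$, with quotient $S$. It acts freely, since
$\gamma x=\sigma x$ forces $x\in\tilde C$ and then $\gamma x=x$. As $S$
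is simply connected, $\pi_1(S')=1$.

\step{Admissibility is open.}
Deformation equivalent surfaces are joined by a chain of smooth proper
families over discs. So let $\X\to\Delta$ be such a family, with one
admissible fibre. Every fibre $X_t$ is simply connected and spin, has
the required value of $\chi(\hK)$, and has $K^2=8a^2>9$. In particular
it is projective, minimal and of general type. The class
$c_1(K_{\X/\Delta})$ is divisible by $a$ in
$H^2(\X,\Z)=H^2(X_t,\Z)$. Since $H^1(\X,\OO)=0$ and $H^2(\X,\OO)$ has
no torsion, the exponential sequence yields a line bundle $\mathcal H$
with $a\mathcal H=K_{\X/\Delta}$. Its restrictions $H_t$ are nef with
$H_t^2=8$, and agree with $H$ on the admissible fibres. From now on $0$
denotes an arbitrary point of $\Delta$.

Suppose that $X_0$ is admissible. As $h^1(H_0)=0$, the four sections
defining $X_0\to Q\subset\CP^3$ extend to the nearby fibres. They
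define morphisms $\pi_t\colon X_t\to\CP^3$ with $\pi_t^*\OO(1)=H_t$.
By \eqref{small} and semicontinuity, $h^0(2H_t)\leq 9<10$, so
$\pi_t(X_t)$ lies on a quadric $Q_t$. Any limit of these quadrics as
$t\to 0$ contains $\pi_0(X_0)=Q$, and hence equals $Q$. Thus $Q_t$ is
smooth for small $t$. Since $H_t^2=8$, the map $X_t\to Q_t$ has degree
$4$, and $X_t$ is admissible.

\step{The group acts on a limit.}
Suppose instead that $X_{t_n}$ is admissible for a sequence $t_n\to 0$.
For $j>a$ the bundle $jH_t-K$ is nef and big, so $jH_t$ has no higher
cohomology, and the spaces $H^0(X_t,jH_t)$ form a vector bundle $V_j$
over $\Delta$. If $s\in H^0(X_t,jH_t)$, then $s^a$ is a $j$--canonical
form, and we can put
$$
\nu(s)=\Bigl(\int_{X_t}\vert s^a\vert^{2/j}\Bigr)^{j/(2a)} .
$$
The function $\nu$ is continuous on $V_j$, positive off the zero
section, and satisfies $\nu(cs)=\vert c\vert\,\nu(s)$. In a
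trivialisation near $0$ it is therefore uniformly comparable to the
Euclidean norm. On each $X_{t_n}$ it is $G$--invariant, because the
actions of $G$ on $aH$ and on $K$ agree up to signs. Hence, for each
$j$, the matrices by which $G$ acts on $H^0(X_{t_n},jH_{t_n})$ remain
bounded as $n\to\infty$. Along a diagonal subsequence they converge
for all $j>a$. The limits respect the group law and the multiplication
of sections, so $G$ acts on the graded ring
$$
R=\C\oplus\bigoplus_{j>a}H^0(X_0,jH_0).
$$
The traces of the averaging projections also converge, so \eqref{inv}
gives $\dim R_j^G=(j+1)^2$ for $j>a$. By (a), $H_0$ descends to an
ample line bundle $H$ on the canonical model $W$ of $X_0$. Thus
$W=\operatorname{Proj}R$ and $H=\OO_W(1)$, and $G$ acts on both.

\step{Admissibility is closed.}
We continue with this limit, and consider the quotient
$\rho\colon W\to Y=W/G$. Stabilisers act on the fibres of $H$ by signs,
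hence trivially on those of $2H$. So $2H=\rho^*M$, equivariantly, for
an ample line bundle $M$ on $Y$, and
$h^0(jM)=\dim R_{2j}^G=(2j+1)^2$ for large $j$. Let $Z\to Y$ be the
minimal resolution, and denote the pull--back of $M$ again by $M$. By
(b), we have $\chi(Z,jM)=(2j+1)^2$ for all $j\in\Z$, and Riemann--Roch
gives
$$
M^2=8,\qquad K_Z\cdot M=-8,\qquad\chi(\OO_Z)=1 .
$$
In particular $\deg\rho=(2H)^2/M^2=4$, so $G$ acts faithfully on $W$.

By Serre duality, $\chi(K_Z+M)=\chi(-M)=1$ and
$h^2(K_Z+M)=h^0(-M)=0$. So there is an effective divisor
$E\in\vert K_Z+M\vert$. It is exceptional over $Y$ because
$M\cdot E=0$, and $E^2=K_Z\cdot E\geq 0$ because the resolution is
minimal. Negative definiteness forces $E=0$. Thus $-K_Z=M$ is nef and
big. The plurigenera of $Z$ then vanish, as does $h^1(\OO_Z)$, and $Z$
is rational by Castelnuovo's criterion. Since $K_Z^2=8$, it is a
Hirzebruch surface $\F_e$, and $e\leq 2$ as $-K_Z$ is nef. Therefore
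$Y$ is $Q$, or $\F_1$, or the quadric cone.

Suppose that $Y=\F_1$. Then $D=(\rho_*H)^G$ is a line bundle, and for
large $j$ we have $\chi(D+jM)=\dim R_{2j+1}^G=(2j+2)^2$. Riemann--Roch
gives $D\cdot M=4$ and $D^2=2$. But the intersection form $x^2-y^2$ of
$\F_1$ does not take the value $2$.

Suppose that $Y$ is the cone. The sheaf $\rho_*((\ell+1)H)$ is the sum
of its four eigensheaves under $G$, each reflexive of rank one. By (a)
and (c), $h^1(X_0,\hK)=0$. But \eqref{spinors} and semicontinuity give
$h^1(X_0,\hK)\geq 2\ell^2$.

Hence $Y=Q$ and $M=\OO(2,2)$. The composite $\pi\colon X_0\to W\to Q$
has degree $4$, and $K=aH_0=\pi^*\OO(a,a)$, so $X_0$ is admissible.

The admissible fibres thus lie over a non--empty open and closed subset
of $\Delta$. It follows that every surface deformation equivalent to an
admissible one is admissible, and satisfies \eqref{spinors}. This
proves both (i) and (ii).
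\end{proof}

\end{document}
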